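\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\tw}{\operatorname{tw}}

\begin{document}

\title{Finite distance sets and the four values condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite metric spaces with distances in a set $S$ of positive reals amalgamate exactly when $S$ satisfies the $4$-values condition. We answer a question of Conant by showing that every finite subset of such a set $S$ lies in a finite subset of $S$ which satisfies the condition again. The size of the latter can be bounded in terms of the number of given distances alone. Our bound is a tower of exponentials, and doubly exponential growth is necessary already for the integers. In the last section, we apply these results to partial isometries and to the Ramsey property, for arbitrary distance sets.
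\end{abstract}

\maketitle

\section*{Introduction}

Urysohn's universal metric space is the completion of a countable homogeneous space, obtained by amalgamating the finite metric spaces with rational distances. Delhomm\'e, Laflamme, Pouzet and Sauer \cite{DLPS07} determined which other distance sets allow this construction. A set $S$ of positive reals does so if and only if it satisfies the \emph{$4$-values condition}: whenever the four sides and one diagonal of a quadrilateral take values in $S$ and obey the triangle inequalities, the other diagonal can be given a value in $S$ as well. The resulting spaces have been studied from the point of view of Ramsey theory \cite{NVT10,HN19}, of metric geometry \cite{nS13,nS13b} and of model theory \cite{gC17}.

Much of this work relies on the \emph{truncated sum} $b\oplus c=\max\{s\in S\ |\ s\le b+c\}$. If $S$ is finite, or more generally closed, the truncated sum always exists, and the $4$-values condition states that it is associative \cite{nS13,nS13b}. Missing distances can then be filled in along shortest paths. For an arbitrary set $S$ the maximum need not exist. Neither can one simply restrict to the finitely many distances at hand, for the $4$-values condition does not pass to subsets. At the 2015 Banff workshop on homogeneous structures, Conant posed the following problem \cite[Section 2, Problem 1]{Banff}: if $S$ satisfies the $4$-values condition and $A\subset S$ is finite, must some finite set between $A$ and $S$ satisfy it too? The problem list credits Sauer with a special case. To our knowledge, the general case has remained open.

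Our first result gives a positive answer.

\begin{teoA}\textup{(}cf.\ Theorem \ref{T:finite}\textup{)}
Let $S$ be a set of positive reals satisfying the $4$-values condition. Every non-empty finite subset $A$ of $S$ is contained in a finite subset $S_0$ of $S$ which satisfies the $4$-values condition and has the same minimum and maximum as $A$.
\end{teoA}

The difficulty is that each distance added to $A$ creates new quadrilaterals, whose diagonals may in turn require new distances. We first pass to a possibly infinite, but well-ordered, subset of $S$. There, Dickson's lemma shows that each distance requires only finitely many smaller ones. The argument uses no property of addition besides monotonicity, so it also applies to the generalized distance sets of \cite{gC17}.

When truncated sums exist, the obvious candidate for $S_0$ consists of the iterated truncated sums of elements of $A$ up to $\max A$. Its size depends on the actual distances: for $A=\{1,n\}$ in the integers it has $n$ elements. This dependence can be removed. Set $\tw(0)=1$ and $\tw(j+1)=2^{\tw(j)}$.

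\begin{teoB}\textup{(}cf.\ Theorem \ref{T:upper} and Proposition \ref{P:lower}\textup{)}
If $A$ has $k$ elements, the set $S_0$ in Theorem A can be chosen of size at most $\tw(k+4)$. On the other hand, for every $\ell$ there is a set of at most $2\ell+2$ positive integers such that every finite set of positive reals which contains it and satisfies the $4$-values condition has at least $2^{2^\ell}$ elements.
\end{teoB}

We are not aware of an earlier bound depending only on $k$, even when $S$ is the set of positive integers. We do not know the true order of growth between the two estimates.

Theorems A and B reduce questions about finite metric spaces to finite distance sets. Solecki \cite{sS05} and Vershik \cite{aV08} showed that every finite metric space lies in a finite metric space in which all of its partial isometries extend to isometries. Conant \cite{gC19} proved this for distances in a semi-archimedean monoid, and Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril removed the latter hypothesis (see \cite{HKN21,HKN22}). Without assuming that truncated sums exist, we obtain the following uniform statement.

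\begin{teoC}\textup{(}cf.\ Theorem \ref{T:EPPA} and Corollary \ref{C:generics}\textup{)}
For every $n$ there is a constant $E(n)$ such that, for every set $S$ with the $4$-values condition, each metric space $X$ with $n$ points and distances in $S$ lies in a metric space $Y$ with at most $E(n)$ points and distances in $S$ such that every partial isometry of $X$ extends to an isometry of $Y$. If $S$ is countable, the isometry group of the associated Urysohn space is amenable and has ample generics.
\end{teoC}

In the same way, the Ramsey theorem of Hubi\v cka and Ne\v set\v ril \cite{HN19} for convexly ordered spaces passes from finite distance sets to arbitrary ones (Corollary \ref{C:Ramsey}).

\section{Distance structures}\label{S:structures}

We only need to remember the order on the distances and which triangle inequalities hold among them. In the next definition, the expression $a\lhd(b,c)$ should be read as $a\le b+c$.

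\begin{definition}\label{D:structure}
A \emph{distance structure} is a non-empty linear order $S$ with a ternary relation $a\lhd(b,c)$ satisfying the following conditions:
\begin{description}
\item[Symmetry] If $a\lhd(b,c)$, then $a\lhd(c,b)$.
\item[Positivity] We have that $b\lhd(b,c)$ for all $b$ and $c$.
\item[Monotonicity] If $a\lhd(b,c)$ with $a'\le a$, $b\le b'$ and $c\le c'$, then $a'\lhd(b',c')$.
\end{description}
We write $I(b,c)=\{a\in S\ |\ a\lhd(b,c)\}$. This is an initial segment of $S$ containing $b$ and $c$.
\end{definition}

Every non-empty set of positive reals is a distance structure. Subsets of a distance structure always carry the induced relation.

\begin{definition}\label{D:4V}
Three elements of $S$ form a \emph{triangle} if each of them is related by $\lhd$ to the other two. It suffices to check this for a largest one. The structure $S$ satisfies the \emph{$4$-values condition} if, whenever $(x,a,b)$ and $(x,c,d)$ are triangles in $S$, there is some $y$ in $S$ such that $(y,b,c)$ and $(y,a,d)$ are triangles.
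\end{definition}

In \cite{DLPS07}, the value $0$ is allowed as well. This gives the same condition. A diagonal of length $0$ can be replaced by the shortest side, and a quadrilateral with a side of length $0$ imposes no constraint.

We will use a one-sided form of the condition. It expresses the associativity in \cite{nS13b,gC17} without mentioning truncated sums.

\begin{lemma}\label{L:onesided}
A distance structure $S$ satisfies the $4$-values condition if and only if the following holds for all $a$, $b$, $c$, $d$ and $x$ in $S$:
\begin{equation}\tag{$*$}
a\lhd(b,x)\text{ and }x\lhd(c,d)\ \Longrightarrow\ y\lhd(b,c)\text{ and }a\lhd(y,d)\text{ for some $y$ in $S$}.
\end{equation}
In $(*)$, the element $y$ can always be replaced by $\min(y,a)$.
\end{lemma}

\begin{proof}
The last assertion follows from Monotonicity and Positivity.

Assume the $4$-values condition and the hypothesis of $(*)$. If $a\lhd(b,c)$, take $y=a$. If $a\lhd(b,d)$, take $y=b$, and if $a\lhd(c,d)$, take $y=c$. If none of these holds, then $a$ is larger than both $b$ and $x$, whilst $x$ is larger than both $c$ and $d$. Hence $(x,a,b)$ and $(x,c,d)$ are triangles, and the $4$-values condition provides $y$.

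Conversely, assume $(*)$ and consider triangles $(x,a,b)$ and $(x,c,d)$. The permutations $(a\,b)(c\,d)$ and $(a\,d)(b\,c)$ preserve both the hypothesis and the conclusion of the $4$-values condition. We may therefore assume that $a$ is the largest of $a$, $b$, $c$ and $d$. Take $y$ as in $(*)$ and set $y'=\min(a,\max(y,b,c))$. Then $y'\lhd(b,c)$ with $y'\ge b,c$, and $a\lhd(y',d)$ with $a\ge y',d$. Thus $(y',b,c)$ and $(y',a,d)$ are triangles.
\end{proof}

\begin{remark}\label{R:monoid}
Suppose that $S$ is finite and satisfies the $4$-values condition. Set $b\oplus c=\max I(b,c)$, so that $a\lhd(b,c)$ if and only if $a\le b\oplus c$. The operation $\oplus$ is commutative and monotone. Condition $(*)$ gives $b\oplus(c\oplus d)\le(b\oplus c)\oplus d$, and exchanging $b$ and $d$ gives the reverse inequality. After adding a least element $0$, neutral for $\oplus$, we obtain a linearly ordered commutative monoid $S\cup\{0\}$.
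\end{remark}

\begin{example}~
\begin{enumerate}[(a)]
\item The positive integers satisfy $(*)$, with $y=b+c$. The subset $\{1,2,4\}$ does not, since $a=4$, $b=x=2$ and $c=d=1$ force $y=3$.
\item In $S=\Q\cap\big((0,1)\cup(3,4)\big)$, the truncated sum of $1/2$ with itself does not exist. Nevertheless $(*)$ holds. Indeed, suppose that $a\le b+c+d$. If $a<1$ or $\max(b,c)>3$, take $y=\min(a,b+c)$. Otherwise $d>3$, and we take $y=a-d$ if $a>d$ and $y=b$ if $a\le d$.
\end{enumerate}
\end{example}

\begin{fact}\label{F:Dickson}\textup{(}Dickson's lemma, see \cite{gH52}\textup{)}
Let $W$ be well-ordered and order $W^n$ coordinatewise. Every infinite sequence $(u_i)_{i\in\N}$ in $W^n$ has indices $i<j$ with $u_i\le u_j$. In particular, every subset of $W^n$ has only finitely many minimal elements, and each of its elements lies above one of them.
\end{fact}

As usual, a subset $V$ of a linear order $I$ is \emph{cofinal} if for every $s$ in $I$ there is some $v\ge s$ in $V$. The next result replaces the missing truncated sums by cofinal families of approximations, chosen so that their union has no infinite descending sequence.

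\begin{prop}\label{P:wellordered}
Let $A$ be a non-empty finite subset of a distance structure $S$. There is a well-ordered subset $W$ of $S$ containing $A$, with $\min W=\min A$, such that $W\cap I(b,c)$ is cofinal in $I(b,c)$ for all $b$ and $c$ in $W$. If $S$ satisfies the $4$-values condition, then so does $W$.
\end{prop}

\begin{proof}
Given a well-ordered subset $W$ of $S$, consider the family of initial segments
\[
\II(W)=\{S_{\le a}\ |\ a\in A\}\cup\{I(b,c)\ |\ b,c\in W\}.
\]
This family is linearly ordered by inclusion. It is in fact well-ordered. Otherwise, since $A$ is finite, there would be an infinite strictly decreasing sequence of segments $I(b_i,c_i)$, contradicting Monotonicity and Fact \ref{F:Dickson}.

Call $W$ \emph{admissible} if it is well-ordered with least element $\min A$ and, for each $I$ in $\II(W)$, either $W\subset I$ or $W\cap I$ is cofinal in $I$. The singleton $\{\min A\}$ is admissible. Order the admissible sets by end extension. The union $W$ of a non-empty chain is well-ordered, and it is again admissible. Indeed, if $I$ belongs to $\II(W)$ and $W\not\subset I$, then some member $W'$ of the chain satisfies both $I\in\II(W')$ and $W'\not\subset I$, so already $W'\cap I$ is cofinal in $I$. By Zorn's lemma, there is a maximal admissible set $W$.

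We claim that $W\cap I$ is cofinal in $I$ for every $I$ in $\II(W)$. Otherwise, let $I$ be the smallest counterexample. Admissibility yields that $W\subset I$, so there is some $s$ in $I$ larger than every element of $W$. Set $W'=W\cup\{s\}$ and consider $J$ in $\II(W')$.
\begin{itemize}
\item If $J$ belongs to $\II(W)$ and $W\cap J$ is not cofinal in $J$, then $J\supset I\supset W'$ by the minimality of $I$.
\item If $J$ does not belong to $\II(W)$, then $J=I(s,c)$ for some $c$ in $W'$. This initial segment contains $s$, and hence all of $W'$.
\end{itemize}
Thus $W'$ is admissible, contradicting the maximality of $W$. The claim follows. Applied to the segments $S_{\le a}$, it shows that $W$ contains $A$.

Finally, assume that $S$ satisfies $(*)$ and consider an instance of its hypothesis in $W$. Let $y$ in $I(b,c)$ satisfy $a\lhd(y,d)$. There is some $y'\ge y$ in $W\cap I(b,c)$, and $a\lhd(y',d)$ by Monotonicity. Hence $W$ satisfies $(*)$.
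\end{proof}

\begin{theorem}\label{T:finite}
Let $S$ be a distance structure satisfying the $4$-values condition. Every non-empty finite subset $A$ of $S$ is contained in a finite subset $S_0$ of $S$ which satisfies the $4$-values condition and has the same minimum and maximum as $A$.
\end{theorem}

\begin{proof}
Take $W$ as in Proposition \ref{P:wellordered}. For $a$ in $W$, set
\[
T_a=\{(b,c,d)\in W^3\ |\ a\lhd(b,x)\text{ and }x\lhd(c,d)\text{ for some $x$ in $W$}\}.
\]
By Fact \ref{F:Dickson}, the set $T_a$ has finitely many minimal triples. For each such triple $(b,c,d)$, Lemma \ref{L:onesided} provides some $y\le a$ in $W$ with $y\lhd(b,c)$ and $a\lhd(y,d)$. By Monotonicity, the same $y$ works for every triple above $(b,c,d)$. We thus obtain a finite set $Y(a)\subset W_{\le a}$ containing a suitable $y$ for every triple in $T_a$.

Define by recursion along the well-order $W$
\[
C(a)=\{a\}\cup\bigcup\{C(y)\ |\ y\in Y(a),\ y<a\}.
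\]
By induction, the set $C(a)$ is a finite subset of $W_{\le a}$ and contains $Y(a')$ for each of its elements $a'$. Let $S_0$ be the union of the sets $C(a)$ with $a$ in $A$. It is finite, contains $A$ and lies between $\min A$ and $\max A$. If $a$, $b$, $c$, $d$ and $x$ in $S_0$ satisfy the hypothesis of $(*)$, then $(b,c,d)$ belongs to $T_a$, so the required $y$ can be found in $Y(a)\subset S_0$.
\end{proof}

\section{Some bounds for finite distance sets}\label{S:bounds}

Distance structures with the $4$-values condition form an elementary class. Theorem \ref{T:finite} and compactness therefore already bound the size of the smallest possible $S_0$ in terms of $|A|$. In this section we obtain an explicit bound.

By Theorem \ref{T:finite} we may work in a finite structure, and hence in an ordered monoid generated by $A$. The idea is to regard the smallest generator as infinitesimal and argue by induction on the others. This is only meaningful for sums of bounded length, which leads to the following definition. For $u$ in $\N^k$, denote by $|u|$ the sum of its coordinates. Write $\N^k_B=\{u\in\N^k\ |\ |u|\le B\}$, and let $e_1,\ldots,e_k$ be the standard generators.

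\begin{definition}\label{D:order}
A \emph{$B$-order} on $\N^k$ is a total preorder $\preceq$ on $\N^k_B$ such that $0\preceq u$ for all $u$, and $u\preceq v$ implies $u+w\preceq v+w$ whenever both sums lie in $\N^k_B$.

Given a $3r$-order, a subset $D$ of $\N^k_r$ is \emph{interpolating} if for all $a$, $b$, $c$ and $d$ in $D$ with $a\preceq b+c+d$ there is some $y$ in $D$ with $y\preceq b+c$ and $a\preceq y+d$.
\end{definition}

Set $r_0=0$ and $m_0=1$. For $k\ge1$, writing $m=m_{k-1}$, set
\[
q_k=7m3^m,\qquad r_k=2q_k^{\,m^2+2}\qquad\text{and}\qquad m_k=(3r_k+1)^k.
\]
Notice that $m_k$ bounds both $r_k$ and the size of $\N^k_{3r_k}$.

\begin{prop}\label{P:interpolating}
Every $3r_k$-order on $\N^k$ admits an interpolating set $D\subset\N^k_{r_k}$ which contains $0,e_1,\ldots,e_k$.
\end{prop}

\begin{proof}
For $k=0$, take $D=\{0\}$. Assume now that $k\ge1$ and write $r=r_{k-1}$, $m=m_{k-1}$, $q=q_k$ and $Q=q^{m^2+1}$, so $r_k=2qQ$. After permuting the coordinates, we may assume that $\eps=e_k$ is a least generator. Replacing the summands of $w$ one at a time, we get that
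\begin{equation}\label{E:small}
|w|\,\eps\preceq w\qquad\text{for all $w$ in $\N^k_{3r_k}$}.
\end{equation}
We identify $\N^{k-1}$ with the vectors whose last coordinate is $0$.

\smallskip\noindent\emph{Step 1: choice of a scale.}
For each pair $(u,v)$ of elements of $\N^{k-1}_{3r}$, record the least $j\le Q$ with $u\preceq v+j\eps$, if there is one. At most $m^2$ numbers are recorded, so one of the intervals $(q^i,q^{i+1}]$ with $0\le i\le m^2$ contains none of them. For this $i$, set $M=q^i$. Then $qM\le Q$ and
\begin{equation}\label{E:gap}
u\preceq v+qM\eps\ \Longrightarrow\ u\preceq v+M\eps\qquad\text{for all $u$ and $v$ in $\N^{k-1}_{3r}$}.
\end{equation}
Write $u\sqsubseteq v$ if $u\preceq v+M\eps$. This relation is transitive by \eqref{E:gap}. It is clearly total and compatible with addition, with $0$ as a least element, so it is a $3r$-order on $\N^{k-1}$.

By induction, there is an interpolating set $D'\subset\N^{k-1}_r$ for $\sqsubseteq$ containing $0,e_1,\ldots,e_{k-1}$. Choose representatives $0=p_1\sqsubset p_2\sqsubset\cdots\sqsubset p_n$ for the equivalence classes of $\sqsubseteq$ on $D'$. We have that $n\le m$, and $\{p_1,\ldots,p_n\}$ is again interpolating for $\sqsubseteq$.

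\smallskip\noindent\emph{Step 2: definition of $D$.}
We place a window around each $p_i$. Its extent below $p_i$ grows with $i$, whereas its extent above $p_i$ shrinks. Set $s=3^mM$, $\kappa=2ms$ and $L=s+\kappa$. For $1\le i\le n$, set
\[
s_i=3^iM,\qquad \kappa_i=2(m+1-i)s,\qquad \rho_i=3^i(r+L),\qquad t_i=p_i+\kappa_i\eps .
\]
Thus $s_i\le s$, $2s\le\kappa_i\le\kappa$ and $3\kappa+s\le qM$. Let $D_i$ consist of the vectors $w=w_0+w_1$, with $w_0$ and $w_1$ in $\N^k$, such that
\[
|w_0|\le\rho_i,\qquad |w_1|\le L,\qquad p_i\preceq w_0+s_i\eps\qquad\text{and}\qquad w\preceq t_i,
\]
and let $D=D_1\cup\cdots\cup D_n$.

Since $r$ and $L$ are at most $Q$, we have that $\rho_i+L\le qQ$, so $D\subset\N^k_{r_k}$. Every vector compared in this proof is a sum of at most three vectors of length at most $qQ$ and of at most $2Q$ copies of $\eps$. It therefore lies in $\N^k_{3r_k}$, where $\preceq$ is defined.

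The set $D_i$ contains $t_i$, by taking $w_0=p_i$. It also contains every element of $D'$ equivalent to $p_i$, by taking $w_1=0$. Moreover, the vector $\eps$ lies in $D_1$. Hence $D$ contains $0$ and all the generators. Every $w$ in $D_i$ satisfies
\begin{equation}\label{E:window}
p_i\preceq w+s_i\eps\qquad\text{and}\qquad w\preceq p_i+\kappa_i\eps .
\end{equation}
If $w'\preceq w$ with $w'$ in $D_j$ and $w$ in $D_i$, then $p_j\preceq p_i+(\kappa+s)\eps$, so $j\le i$ by \eqref{E:gap}.

\smallskip\noindent\emph{Step 3: the set $D$ is interpolating.}
Consider $a\in D_\alpha$, $b\in D_\beta$, $c\in D_\gamma$ and $d\in D_\delta$ with $a\preceq b+c+d$. If $a\preceq b+c$, take $y=a$. Assume therefore that $b+c\prec a$, so $\beta,\gamma\le\alpha$ by Step 2. By \eqref{E:window},
\[
p_\alpha\preceq p_\beta+p_\gamma+p_\delta+(3\kappa+s)\eps,
\]
and thus $p_\alpha\sqsubseteq p_\beta+p_\gamma+p_\delta$ by \eqref{E:gap}. Hence there is an index $i$ with
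\[
p_i\sqsubseteq p_\beta+p_\gamma\qquad\text{and}\qquad p_\alpha\sqsubseteq p_i+p_\delta .
\]
Both inequalities persist if we replace $i$ by $\min(\alpha,\max(i,\beta,\gamma))$, so we may assume that $\beta,\gamma\le i\le\alpha$.

Suppose first that $t_i\preceq b+c$. Then $i<\alpha$, since $b+c\prec a\preceq t_\alpha$. Hence $\kappa_i\ge\kappa_\alpha+2s$, and
\[
a\preceq p_\alpha+\kappa_\alpha\eps\preceq p_i+p_\delta+(M+\kappa_\alpha)\eps\preceq p_i+d+(s+M+\kappa_\alpha)\eps\preceq t_i+d.
\]
We may thus take $y=t_i$.

Suppose now that $b+c\prec t_i$. We show that $b+c$ belongs to $D_i$, so that $y=b+c$ is as required. If both $\beta$ and $\gamma$ are smaller than $i$, then $|b+c|\le2(\rho_{i-1}+L)\le\rho_i$ and
\[
p_i\preceq p_\beta+p_\gamma+M\eps\preceq b+c+(2s_{i-1}+M)\eps\preceq b+c+s_i\eps,
\]
so we take $w_0=b+c$ and $w_1=0$. Otherwise, by symmetry, we may assume that $\beta=i$. Write $b=w_0+w_1$ as in the definition of $D_i$. If $|w_1+c|>L$, then \eqref{E:small} yields that
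\[
t_i\preceq p_i+\kappa\eps\preceq w_0+L\eps\preceq w_0+w_1+c=b+c,
\]
a contradiction. Hence the decomposition $b+c=w_0+(w_1+c)$ shows that $b+c$ lies in $D_i$.
\end{proof}

\begin{theorem}\label{T:upper}
In Theorem \ref{T:finite}, if $A$ has $k$ elements, then $S_0$ can be chosen of size at most $\tw(k+4)$.
\end{theorem}

\begin{proof}
By Theorem \ref{T:finite}, we may assume that $S$ is finite, with the same minimum and maximum as $A=\{a_1,\ldots,a_k\}$. With the notation of Remark \ref{R:monoid}, let $\pi:\N^k\to S\cup\{0\}$ be the monoid homomorphism mapping $e_i$ to $a_i$. Setting $u\preceq v$ if $\pi(u)\le\pi(v)$ defines a $3r_k$-order. Take $D$ as in Proposition \ref{P:interpolating} and let $S_0=\pi(D)\setminus\{0\}$, which contains $A$.

If elements of $S_0$ satisfy the hypothesis of $(*)$, then $a\le b\oplus c\oplus d$, the operation being that of $S$. Since $D$ is interpolating, there is some $y$ in $\pi(D)$ with $y\le b\oplus c$ and $a\le y\oplus d$. If $y=0$, replace it by $b$. Thus $S_0$ satisfies $(*)$, and it has at most $m_k$ elements.

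It remains to estimate $m_k$. With $m=m_{k-1}$, we have that $q_k\le2^{5m}$, so $r_k\le2^{15m^3+1}$ and $m_k\le2^{18km^3}$. In particular $m_1^5\le2^{90}\le\tw(5)$. For $k\ge2$, the inequality $m_{k-1}^2\ge90k$ yields that $m_k^5\le2^{m_{k-1}^5}$. By induction, we conclude that $m_k^5\le\tw(k+4)$ for all $k\ge1$.
\end{proof}

The lower bound is obtained by repeated squaring, in the spirit of the examples of Mayr and Meyer for commutative semigroups \cite{MM82}.

\begin{prop}\label{P:lower}
For every $\ell$ in $\N$, there is a set $A$ of at most $2\ell+2$ positive integers such that every finite set $S_0\supset A$ of positive reals satisfying the $4$-values condition contains the integers $1,2,\ldots,2^{2^\ell}$.
\end{prop}

\begin{proof}
Set $M_i=2^{2^i}$, so $M_{i+1}=M_i^2$. Let $x_\ell=1$ and, for $i=\ell-1,\ldots,0$, define
\[
y_i=M_ix_{i+1}\qquad\text{and}\qquad x_i=x_{i+1}+y_i .
\]
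Let $A$ consist of $x_0,\ldots,x_\ell$, of $y_0,\ldots,y_{\ell-1}$ and of $2x_0$.

Consider $S_0$ as in the statement, with its truncated sum $\oplus$, which is associative by Remark \ref{R:monoid}. The truncated sum of a finite family of elements of $S_0$ is at most their ordinary sum. Call the family \emph{exact} if the two agree. Every non-empty subfamily of an exact family is exact, and so its ordinary sum belongs to $S_0$.

We show by induction on $i$ that $M_i$ copies of $x_i$ form an exact family. For $i=0$, this holds because $2x_0$ lies in $S_0$. Assume it for some $i<\ell$. Since $x_i=x_{i+1}\oplus y_i$, the family consisting of $M_i$ copies of $x_{i+1}$ and $M_i$ copies of $y_i$ is exact. Passing to subfamilies, the truncated sum of $M_i$ copies of $x_{i+1}$ equals $M_ix_{i+1}=y_i$, and that of $M_i$ copies of $y_i$ equals $M_iy_i$. By associativity, the truncated sum of $M_i^2$ copies of $x_{i+1}$ equals $M_i^2x_{i+1}$, which completes the induction.

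For $i=\ell$, we deduce that $M_\ell$ copies of $1$ form an exact family, so $S_0$ contains $1,\ldots,M_\ell$.
\end{proof}

\section{Some applications to Urysohn spaces}\label{S:Urysohn}

Throughout this section, the distance structure $S$ satisfies the $4$-values condition. An \emph{$S$-space} is a set $X$ with a symmetric map $d:X^2\to S\cup\{0\}$, vanishing exactly on the diagonal, such that the distances between any three distinct points form a triangle. If $S_0\subset S$, every $S_0$-space is an $S$-space. If $S$ is finite, the triangle condition amounts to $d(x,z)\le d(x,y)\oplus d(y,z)$ for all $x$, $y$ and $z$.

\subsection*{Extending partial isometries}

Amalgamation along shortest paths is well known for finite distance sets. Theorem \ref{T:finite} makes it available in general.

\begin{lemma}\label{L:amalgam}
Let $Y_1$ and $Y_2$ be finite $S$-spaces whose intersection is a common, possibly empty, subspace $X$. Their union can be made into an $S$-space in such a way that any two isometries of $Y_1$ and of $Y_2$ which preserve $X$ and agree on it combine to an isometry of $Y_1\cup Y_2$.
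\end{lemma}

\begin{proof}
By Theorem \ref{T:finite}, we may assume that $S$ is finite. If $X$ is empty, give all new distances the value $\max S$. Otherwise, for $x$ in $Y_1$ and $y$ in $Y_2$, set
\[
d(x,y)=\min_{z\in X}\ d(x,z)\oplus d(z,y).
\]
This agrees with the old distance if $x$ or $y$ lies in $X$. Consider $x$ and $x'$ in $Y_1$ and $y$ in $Y_2$, and let $z$ and $z'$ attain the minimum for $(x,y)$ and for $(x',y)$, respectively. Then
\begin{align*}
d(x,y)&\le d(x,z')\oplus d(z',y)\le d(x,x')\oplus d(x',y),\\
d(x,x')&\le d(x,z)\oplus d(z,z')\oplus d(z',x')\le d(x,y)\oplus d(y,x').
\end{align*}
The remaining triangles are symmetric to these. The new distances are clearly invariant under isometries as in the statement.
\end{proof}

In particular, if $S$ is countable, the finite $S$-spaces form a Fra\"iss\'e class in the language with a binary relation for each distance. Its limit $\mathbb U_S$ is the \emph{Urysohn space} of $S$. We give its isometry group the topology of pointwise convergence on the discrete set $\mathbb U_S$.

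A \emph{witness} for a finite $S$-space $X$ is a finite $S$-space $Y\supset X$ such that every partial isometry of $X$ extends to an isometry of $Y$. For finite $S$, the existence of witnesses is known by the work quoted in the introduction. We include a short proof, following the approach of Herwig and Lascar \cite{HL00} and of Rosendal \cite{cR11} through the following theorem.

\begin{fact}\label{F:RZ}\textup{(}\cite{RZ93}\textup{)}
In a finitely generated free group, every product $H_1\cdots H_n$ of finitely generated subgroups is closed in the profinite topology.
\end{fact}

\begin{prop}\label{P:EPPA}
If $S$ is finite, every finite $S$-space $X$ has a witness.
\end{prop}

\begin{proof}
We may assume that $X$ is a non-empty subspace of $\mathbb U_S$. Let $F$ be the free group on the set of partial isometries of $X$. By homogeneity, the group $F$ acts on $\mathbb U_S$ by isometries, each generator $p$ acting as an extension of $p$. Fix $x_0$ in $X$ and, for $x$ in $X$, let $g_x$ be the generator with domain $\{x_0\}$ and image $\{x\}$. Let $H$ be the subgroup generated by the finitely many elements $g_{p(x)}\inv\,p\,g_x$, where $p$ is a generator and $x$ lies in its domain. Notice that $H$ fixes $x_0$.

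For $a$ in $S$, set $E_a=\{g_x\inv g_y\ |\ d(x,y)=a\}$. This finite set is closed under inverses, and its elements move $x_0$ by the distance $a$. For $t$ in $S\cup\{0\}$, set
\[
Z_t=\bigcup\{HE_{a_1}H\cdots E_{a_n}H\ |\ n\ge0,\ a_1\oplus\cdots\oplus a_n\le t\}.
\]
Then $Z_0=H$, $Z_t\inv=Z_t$ and $Z_tZ_{t'}\subset Z_{t\oplus t'}$. Moreover, the elements of $Z_t$ move $x_0$ by at most $t$.

We claim that $Z_t$ is closed. For $u$ in $S\cup\{0\}$, let $G_u$ be the subgroup generated by $H$ and the sets $E_a$ with $u\oplus a=u$. Cutting a word $a_1,\ldots,a_n$ at the places where its partial sums strictly increase, we see that $Z_t$ is the union of the products
\[
G_{u_0}E_{b_1}G_{u_1}\cdots E_{b_j}G_{u_j},\qquad\text{where }0=u_0<\cdots<u_j\le t\text{ and }u_i=u_{i-1}\oplus b_i.
\]There are finitely many such products. Each is a finite union of translates of products of finitely generated subgroups, so the claim follows from Fact \ref{F:RZ}.

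If $t<d(x,y)$, then $g_x\inv g_y$ does not lie in $Z_t$. Hence there is a normal subgroup $N$ of $F$ of finite index such that $g_x\inv g_y\notin Z_tN$ for all of the finitely many triples $(x,y,t)$ with $t<d(x,y)$. Set $K=HN$ and $Y=F/K$. Let $d(gK,g'K)$ be the least $t$ with $g\inv g'\in Z_tN$, or $\max S$ if there is none. By the above properties of the sets $Z_t$, this is well-defined and makes $Y$ a finite $S$-space, on which $F$ acts by isometries. The map $x\mapsto g_xK$ is isometric by the choice of $N$. Finally $p\,g_xK=g_{p(x)}K$ for $x$ in the domain of $p$, so $Y$ is a witness for $X$.
\end{proof}

\begin{theorem}\label{T:EPPA}
For every $n$ there is a constant $E(n)$ such that, for every distance structure $S$ with the $4$-values condition, every $S$-space with $n$ points has a witness with at most $E(n)$ points.
\end{theorem}

\begin{proof}
We may assume that $n\ge2$. By Theorem \ref{T:upper}, an $S$-space $X$ with $n$ points is an $S_0$-space for some $S_0\subset S$ which satisfies the $4$-values condition and has size at most $\tw\big(\binom n2+4\big)$. By Proposition \ref{P:EPPA}, it has a witness which is an $S_0$-space, and hence an $S$-space. Up to isomorphism, there are only finitely many distance structures of this bounded size, and finitely many spaces with $n$ points over each of them. It suffices to fix one witness in each case and let $E(n)$ be the largest of their sizes.
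\end{proof}

Recall that a Polish group $G$ has \emph{ample generics} if, for every $n$, diagonal conjugation on $G^n$ has a comeagre orbit.

\begin{fact}\label{F:KR}\textup{(}\cite[Theorem 6.2 \& Proposition 6.4]{KR07}\textup{)}
Let $\mathcal K$ be a Fra\"iss\'e class of finite relational structures and $G$ the automorphism group of its limit.
\begin{enumerate}[(a)]
\item Suppose that, for every $n$, the class of structures in $\mathcal K$ equipped with $n$ partial automorphisms has the joint embedding property and a cofinal subclass with the amalgamation property. Then $G$ has ample generics.
\item Suppose that every structure in $\mathcal K$ lies in a structure in $\mathcal K$ in which all its partial automorphisms extend to automorphisms. Then $G$ has an increasing chain of compact subgroups with dense union. In particular, it is amenable.
\end{enumerate}
\end{fact}

\begin{cor}\label{C:generics}
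If $S$ is countable, the isometry group of $\mathbb U_S$ is amenable and has ample generics.
\end{cor}

\begin{proof}
Amenability follows from Theorem \ref{T:EPPA} and Fact \ref{F:KR} (b). By Theorem \ref{T:EPPA}, the finite $S$-spaces equipped with $n$ total isometries are cofinal among those equipped with $n$ partial isometries. They have the joint embedding and amalgamation properties by Lemma \ref{L:amalgam}, so Fact \ref{F:KR} (a) applies.
\end{proof}

\subsection*{The Ramsey property}

An initial segment $J$ of $S$ is \emph{stable} if $I(b,c)\subset J$ for all $b$ and $c$ in $J$. In this case, the condition $d(x,y)\in J\cup\{0\}$ defines an equivalence relation on every $S$-space. A linear order on an $S$-space is \emph{convex} if, for every stable segment of $S$, the corresponding classes are intervals.

A class of finite ordered structures is \emph{Ramsey} if for all $X$ and $Y$ in the class and every $n$, there is some $Z$ in the class such that each colouring of the copies of $X$ in $Z$ with $n$ colours is constant on those contained in some copy of $Y$.

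\begin{fact}\label{F:HN}\textup{(}\cite{HN19}, see also \cite{HKN21}\textup{)}
If a finite set $S$ of positive reals satisfies the $4$-values condition, then the convexly ordered finite $S$-spaces form a Ramsey class.
\end{fact}

A finite subset of $S$ may have stable segments which do not come from $S$, so a little care is needed to apply Theorem \ref{T:finite}.

\begin{cor}\label{C:Ramsey}
Fact \ref{F:HN} holds for every set $S$ of positive reals satisfying the $4$-values condition.
\end{cor}

\begin{proof}
Let $X$ and $Y$ be convexly ordered finite $S$-spaces. We may assume that $X$ embeds in $Y$ and that the set $\Delta$ of non-zero distances in $Y$ is non-empty. For $b$ in $\Delta$, let $J(b)$ be the set of elements $a$ of $S$ for which there is a chain $b=s_0,s_1,\ldots,s_j=a$ in $S$ with $s_{i+1}\le2s_i$ for all $i<j$. This is a stable initial segment of $S$ containing $b$. For each pair $a$ and $b$ in $\Delta$ with $a\in J(b)$, choose one such chain. By Theorem \ref{T:finite}, there is a finite set $S_0\subset S$ with the $4$-values condition containing $\Delta$ and all the chosen chains.

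Let $J_0$ be a stable segment of $S_0$. If it is disjoint from $\Delta$, it induces equality on $Y$. Otherwise, set $b=\max(J_0\cap\Delta)$. The chosen chains starting at $b$ stay in $J_0$, so $J_0\cap\Delta=J(b)\cap\Delta$. In both cases, the classes induced on $Y$ are intervals. Hence $Y$, and with it $X$, is convexly ordered as an $S_0$-space.

Fact \ref{F:HN} now provides a convexly ordered $S_0$-space $Z$ with the required colouring property. Every stable segment of $S$ meets $S_0$ in a stable segment of $S_0$, so $Z$ is convexly ordered as an $S$-space too.
\end{proof}

\begin{thebibliography}{99}

\bibitem{gC17} G. Conant, \emph{Distance structures for generalized metric spaces}, Ann. Pure Appl. Logic \textbf{168} (2017), 622--650.

\bibitem{gC19} G. Conant, \emph{Extending partial isometries of generalized metric spaces}, Fund. Math. \textbf{244} (2019), 1--16.

\bibitem{DLPS07} C. Delhomm\'e, C. Laflamme, M. Pouzet and N. Sauer, \emph{Divisibility of countable metric spaces}, European J. Combin. \textbf{28} (2007), 1746--1769.

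\bibitem{HL00} B. Herwig and D. Lascar, \emph{Extending partial automorphisms and the profinite topology on free groups}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1985--2021.

\bibitem{gH52} G. Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) \textbf{2} (1952), 326--336.

\bibitem{Banff} \emph{Homogeneous structures -- a list of open problems}, Contrib. Discrete Math. \textbf{16} (2021), no.~2, 128--136.

\bibitem{HKN21} J. Hubi\v cka, M. Kone\v cn\'y and J. Ne\v set\v ril, \emph{Conant's generalised metric spaces are Ramsey}, Contrib. Discrete Math. \textbf{16} (2021), no.~2, 46--70.

\bibitem{HKN22} J. Hubi\v cka, M. Kone\v cn\'y and J. Ne\v set\v ril, \emph{All those EPPA classes (strengthenings of the Herwig--Lascar theorem)}, Trans. Amer. Math. Soc. \textbf{375} (2022), 7601--7667.

\bibitem{HN19} J. Hubi\v cka and J. Ne\v set\v ril, \emph{All those Ramsey classes (Ramsey classes with closures and forbidden homomorphisms)}, Adv. Math. \textbf{356} (2019), 106791.

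\bibitem{KR07} A. S. Kechris and C. Rosendal, \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. London Math. Soc. (3) \textbf{94} (2007), 302--350.

\bibitem{MM82} E. W. Mayr and A. R. Meyer, \emph{The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. \textbf{46} (1982), 305--329.

\bibitem{NVT10} L. Nguyen Van Th\'e, \emph{Structural Ramsey theory of metric spaces and topological dynamics of isometry groups}, Mem. Amer. Math. Soc. \textbf{206} (2010), no.~968.

\bibitem{RZ93} L. Ribes and P. A. Zalesskii, \emph{On the profinite topology on a free group}, Bull. London Math. Soc. \textbf{25} (1993), 37--43.

\bibitem{cR11} C. Rosendal, \emph{Finitely approximable groups and actions. Part I: The Ribes--Zalesskii property}, J. Symbolic Logic \textbf{76} (2011), 1297--1306.

\bibitem{nS13} N. Sauer, \emph{Distance sets of Urysohn metric spaces}, Canad. J. Math. \textbf{65} (2013), 222--240.

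\bibitem{nS13b} N. Sauer, \emph{Oscillation of Urysohn type spaces}, in: Asymptotic geometric analysis, Fields Inst. Commun. \textbf{68}, Springer (2013), 247--270.

\bibitem{sS05} S. Solecki, \emph{Extending partial isometries}, Israel J. Math. \textbf{150} (2005), 315--331.

\bibitem{aV08} A. M. Vershik, \emph{Globalization of the partial isometries of metric spaces and local approximation of the group of isometries of Urysohn space}, Topology Appl. \textbf{155} (2008), 1618--1626.

\end{thebibliography}

\end{document}
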